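\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,natbib,microtype}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\DA}{\mathit{DA}}
\newcommand{\os}{\emptyset}

\begin{document}

\title[Deferred Acceptance with Lotteries]{Deferred Acceptance with Lotteries:\\ A Characterization of Single and Multiple Tie-Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{\emph{Keywords}: Deferred acceptance, tie-breaking, random matching rules, punctual choice axioms, school choice.}

\begin{abstract}
Admission policies typically leave many applicants tied, so the deferred-acceptance (DA) rules used in school choice are random. We characterize these rules in finite markets with coarse priorities. DA with a single uniform lottery is the only stable rule that treats equals equally, leaves no profitable exchange among tied students, and makes the probability of a matching depend only on which applications it accepts and turns down. Replacing the exchange axiom by a separability axiom characterizes DA with an independent lottery at each school. Both results are cases of one theorem, which covers every way of sharing lotteries among groups of institutions and a broad class of path-independent and size-monotonic policies in matching with contracts.
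\end{abstract}

\maketitle

\section{Introduction}

The deferred-acceptance (DA) rule of \cite{gale62} now assigns students to schools in many countries. The laws behind these systems usually sort applicants into a few priority classes, and a lottery decides within a class. New York City adopted one lottery for all schools, which is called \emph{single tie-breaking} \citep{apr09}. Chile draws a separate lottery at each school, which is called \emph{multiple tie-breaking} \citep{correa22}. The choice affects who is admitted where, and it has been debated at length.\footnote{See \cite{apr09}, \cite{an20}, \cite{arnosti23}, and \cite{dehaan23}. These papers compare given designs by the outcomes they produce.}

A policymaker who must defend a rule needs principles that single it out. With strict priorities such principles are known: DA is the only stable and strategy-proof rule \citep{ab94}. \cite{diy22} turn this into a general recipe. If \emph{punctual} axioms, which are checked one applicant pool at a time, determine a path-independent and size-monotonic choice rule for each institution, then the same axioms, extended to matchings, characterize DA together with individual rationality and strategy-proofness.

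The recipe applies only when the axioms leave no ties. Where the law does leave ties, it justifies what is done after the lottery has been drawn. It does not say that ties should be broken in advance, or by which lottery. The other characterizations of DA that we know in finite markets also concern deterministic rules.\footnote{See \cite{km10}, \cite{ek16}, and, for a recent use of the recipe, \cite{emy26}. \cite{ek14} allow weak priorities and characterize the class of DA rules with some fixed tie-breaking. \cite{ew18} study when a deterministic rule can be strategy-proof and constrained efficient. In a continuum of agents, \cite{as16} characterize lottery-plus-cutoff rules.} The difficulty is already present when there are no priorities. DA with a single lottery is then random serial dictatorship, and strategy-proofness, ex-post efficiency, and equal treatment of equals do not characterize it \citep{erdil14}. \cite{basteck25} recently characterized this special case.

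In this paper, we characterize DA with random tie-breaking. For school choice, we start from three axioms. Every matching that may be drawn is \emph{stable}. Students with the same preferences and priorities are \emph{treated equally}. Finally, the rule is \emph{demand invariant}: the probability of a matching depends only on which applications it accepts and turns down, and on the priorities of these applications. We show that one further axiom determines the whole distribution over matchings (Corollary \ref{cor:school}).
\begin{itemize}
\item If no group of students should ever wish to exchange seats for which they are tied, then the rule must be DA with single tie-breaking.
\item If it should not matter whether the applications of an unassigned student were filed under one name or several, then the rule must be DA with multiple tie-breaking.
\end{itemize}
Thus the choice between the two designs is a choice between two axioms. We do not assume that the rule uses tie-breaking orders, that it is a lottery over well-behaved deterministic rules, or that it is strategy-proof. All of this is derived. To our knowledge, these are the first characterizations of the two rules in finite markets with priorities.

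Our main result, Theorem \ref{thm:main}, is more general in two ways. First, the institutions may be partitioned arbitrarily into zones, each with its own lottery. Second, each institution may follow any anonymous punctual axioms that become path independent and size monotonic once ties are broken, subject to two mild conditions stated in Section \ref{sec:policy}. This includes overlapping reserves, matroid constraints, and gross-substitutes objectives. The theorem is therefore a counterpart of the recipe for policies that leave ties.

Two earlier papers are closest to our argument. From \cite{basteck25} we take the plan of comparing two rules at a problem in which some agents cannot move and the others have identical preferences. His construction rests on every outcome being Pareto efficient, which fails for DA once there are priorities. We show that a suitably minimal disagreement between two rules involves only ties in one matroid, and we resolve those ties by a counting argument. From \cite{bik25} we take the notion of path independence for choice correspondences, along with its matroid and closure structure.

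Section \ref{sec:model} presents the model, Section \ref{sec:axioms} the axioms, Section \ref{sec:DA} the main result, and Section \ref{sec:applications} the applications. The Appendix contains the proofs and shows what fails without our assumptions.

\section{Model}\label{sec:model}

Let $\A$ be a countably infinite set of potential agents and $\I$ a finite set of institutions. Each institution $i$ has a finite set $T_i$ of \emph{terms}. These sets are disjoint and their union is $T$. A term records everything about an application that the institution may take into account, such as the position sought and the applicant's priority class. A \emph{contract} is a pair $(a,t)\in\X=\A\times T$, and $\X_i=\A\times T_i$. For $Y\subseteq\X$, we write $Y_a$ and $Y_i$ for the contracts in $Y$ of agent $a$ and of institution $i$. We abbreviate $Y\cup\{z\}$ by $Y+z$ and $Y\setminus\{z\}$ by $Y-z$.

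Each $T_i$ is partitioned into \emph{programs}. The terms in a program are the priority classes with which one can apply to it. A \emph{list} is a strict ranking of a subset of $T$ that contains at most one term from each program. It gives an agent's acceptable terms from best to worst. A \emph{matching problem} is a profile $R=(R_a)_{a\in\A}$ of lists, only finitely many of which are nonempty. Agents with nonempty lists are \emph{active}.

Two cases are of special interest. If every program is a single term, then lists are unrestricted, as in \cite{hm05}. If every $T_i$ is a single program, then we have school choice. A problem then specifies the students, their preferences, and their priority classes at the schools that they list. In particular, priorities vary across problems.

A \emph{matching} is a finite set $X\subseteq\X$ with $|X_a|\le1$ for every agent $a$. It is \emph{individually rational} at $R$ if every assigned agent receives a term on her list. A \emph{random matching rule} $\varphi$, or simply a \emph{rule}, gives for each problem $R$ a probability distribution $\varphi(\,\cdot\mid R)$ over the individually rational matchings. It is \emph{strategy-proof} if, for every $k$, no agent can raise her probability of receiving one of her $k$ best listed terms by submitting another list.

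A \emph{choice rule} $C$ selects a subset $C(Y)$ from each finite set $Y$ of contracts in its domain.

\begin{definition}
A choice rule $C$ is \emph{path independent} if $C(Y\cup Y')=C(C(Y)\cup Y')$ for all $Y,Y'$. It is \emph{size monotonic} if $Y\subseteq Y'$ implies $|C(Y)|\le|C(Y')|$.
\end{definition}

By \cite{am81}, path independence is equivalent to the following two conditions on all $Y\subseteq Y'$. \emph{Substitutability}: $C(Y')\cap Y\subseteq C(Y)$. \emph{Consistency}: if $C(Y')\subseteq Y$, then $C(Y)=C(Y')$.

\section{Policies with Ties and Axioms for Lotteries}\label{sec:axioms}

\subsection{Punctual Axioms That Leave Ties}\label{sec:policy}

A collection of punctual axioms for institution $i$ specifies, for each finite $Y\subseteq\X_i$, a nonempty family $\Phi_i(Y)$ of subsets of $Y$ that may be chosen. We call $\Phi_i$ the \emph{policy} of $i$. In \cite{diy22}, each $\Phi_i(Y)$ has one member. We allow it to have many.

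A linear order $\succ$ on contracts breaks ties as follows. A set $W$ is \emph{lexicographically better} than $W'$ if the highest contract that lies in exactly one of them lies in $W$. Let $C_i^\succ(Y)$ be the lexicographically best member of $\Phi_i(Y)$. We also say that a term $s$ \emph{outranks} a term $t$ if, for every $Y$, no member of $\Phi_i(Y)$ contains a contract with term $t$ while omitting a contract of $Y$ with term $s$.

\begin{definition}
A policy $\Phi_i$ is \emph{regular} if
\begin{enumerate}
\item[(P1)] every term-preserving bijection from $Y$ to $Y'$ carries $\Phi_i(Y)$ onto $\Phi_i(Y')$,
\item[(P2)] no member of $\Phi_i(Y)$ is a proper subset of another,
\item[(P3)] $C_i^\succ$ is path independent and size monotonic for every order $\succ$, and
\item[(P4)] of any two terms in the same program, one outranks the other.
\end{enumerate}
\end{definition}

Condition (P1) says that names do not matter, and (P2) that the policy does not leave it optional to waste a position. Condition (P3) is the substantive one.\footnote{It is the condition of \cite{bik25}, required only for lexicographic tie-breaking.} Condition (P4) says that the classes of a program are indeed priority classes. It is vacuous when lists are unrestricted.

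\subsection{Axioms for Random Matching Rules}

Let $X$ be individually rational at $R$. The \emph{demand} $D(X,R)$ is the set of contracts $(a,t)$ such that $a$ lists $t$ and either is unassigned or ranks $t$ weakly above her assignment. It consists of the applications that $X$ accepts and those that it turns down. Our first axiom asks that the extension of the punctual axioms, as defined by \cite{diy22}, hold ex post.

\begin{definition}
A rule $\varphi$ satisfies \emph{compliance} if $\varphi(X\mid R)>0$ implies $X_i\in\Phi_i(D(X,R)_i)$ for every $i\in\I$.
\end{definition}

\begin{definition}
A rule $\varphi$ satisfies \emph{equal treatment of equals} if $\varphi(X\mid R)=\varphi(X'\mid R)$ whenever $X'$ is obtained from $X$ by exchanging the assignments of two agents with the same list.
\end{definition}

\begin{definition}
A rule $\varphi$ satisfies \emph{demand invariance} if, for every $X$ that is individually rational at both $R$ and $R'$,
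\[D(X,R)=D(X,R')\implies\varphi(X\mid R)=\varphi(X\mid R').\]
\end{definition}

Demand invariance applies the logic of punctual axioms to probabilities. The demand suffices to check whether a matching is lawful, and it should also suffice to say how likely the matching is. It should not matter in which order an agent listed the applications that were turned down. Nor should it matter what she listed below her assignment, or with which priorities.\footnote{For fixed priorities, this is the \emph{pairwise responsiveness} of \cite{gibbard77} in the form used by \cite{basteck25}. In that form it holds for every lottery over Maskin monotonic rules. Our equal treatment axiom is also the one in \cite{basteck25}.}

The last two axioms refer to a partition $\Z$ of $\I$ into \emph{zones}. A term or a contract belongs to the zone of its institution.

\begin{definition}
A rule $\varphi$ satisfies \emph{tie efficiency within zones} if, whenever $\varphi(X\mid R)>0$, there is no matching $X'$ such that
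\begin{enumerate}
\item[(i)] $X'$ Pareto dominates $X$ for the agents,
\item[(ii)] $X'_i\in\Phi_i(D(X,R)_i)$ for every $i\in\I$, and
\item[(iii)] $X'$ agrees with $X$ outside a single zone.
\end{enumerate}
\end{definition}

The demand in (ii) is that of $X$. So the axiom excludes only those improvements that each institution, facing the very same applicants, regards as tied with its actual choice. It is weaker than constrained efficiency, which is incompatible with strategy-proofness \citep{ee08}.

\begin{definition}
A rule $\varphi$ satisfies \emph{separability across zones} if the following holds. Let $X$ be individually rational at $R$, let $a$ be unassigned in $X$, let $b$ be inactive, and let $Z\in\Z$. Obtain $R'$ by removing the terms in zone $Z$ from the list of $a$ and making them, in the same order, the list of $b$. Then $\varphi(X\mid R')=\varphi(X\mid R)$.
\end{definition}

In other words, it is exactly as likely that one person is turned down in two zones as that two people are turned down in one zone each. Bad luck does not follow an applicant across zones. With a single zone we do not need this axiom.

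\section{Deferred Acceptance with Lotteries and Its Characterization}\label{sec:DA}

\begin{quote}
\begin{center}
{\bf Deferred Acceptance with One Lottery per Zone}
\end{center}

\noindent{\bf Step 0:} For each zone $Z$, draw an order $\pi_Z$ of the active agents, uniformly and independently across zones.

\noindent{\bf Step $s\ge1$:} Every agent who is not currently held proposes her best listed contract that has not been rejected, if one remains. Each institution $i$ forms the set $Y$ of its held and newly proposed contracts. It holds the lexicographically best member of $\Phi_i(Y)$ according to the order of its zone, and rejects the rest. If nothing is rejected, the held contracts are the outcome. Otherwise, the next step begins.
\end{quote}

An institution never considers two contracts of one agent at the same step, so the algorithm is well defined. We denote the resulting rule by $\DA^\Z$.

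\begin{theorem}\label{thm:main}
Suppose that every institution has a regular policy, and let $\Z$ be any partition of the institutions. A random matching rule satisfies
\begin{enumerate}
\item[(i)] compliance,
\item[(ii)] equal treatment of equals,
\item[(iii)] demand invariance,
\item[(iv)] tie efficiency within zones, and
\item[(v)] separability across zones
\end{enumerate}
if, and only if, it is $\DA^\Z$. This rule is strategy-proof.

If there is a single zone, then \textup{(i)--(iv)} suffice, and they also characterize $\DA^\Z$ on the problems whose active agents belong to any given finite set.
\end{theorem}

We first apply the theorem to school choice. School $i$ has a capacity $q_i\ge1$ and a single program, whose terms are its priority classes. Its policy admits $\min\{q_i,|Y|\}$ contracts from $Y$ and never rejects a contract of a higher class than one it admits. Each $C_i^\succ$ is a responsive choice rule, so the policy is regular. Compliance is ex-post \emph{stability}.

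A \emph{tie cycle} is a cyclic sequence of students in which each student prefers the school of the next student to her own, and has the same priority class at that school as the next student. All members of $\Phi_i(Y)$ contain the same number of contracts from each class. Hence the improvements excluded by tie efficiency are exactly the disjoint unions of tie cycles within a zone. If every zone is a single school, there are no such improvements.

\begin{corollary}\label{cor:school}
In school choice, consider the rules that satisfy stability, equal treatment of equals, and demand invariance.
\begin{enumerate}
\item[(a)] DA with single tie-breaking is the only one that never produces a tie cycle.
\item[(b)] DA with multiple tie-breaking is the only one that is separable across schools.
\end{enumerate}
\end{corollary}

With one priority class per school, part (a) is the characterization of random serial dictatorship by pairwise responsiveness in \cite{basteck25}. Other partitions characterize hybrid designs, such as those studied by \cite{an20}, in which the popular schools share a lottery.

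With two or more schools, no such rule has both properties, because the two DA rules differ. Let $q_i$ students list only $i$, let $q_j$ students list only $j$, and let one more student list both, with all applicants to a school in the same class. The last student is unassigned with probability $1/(q_i+q_j+1)$ under single tie-breaking and $1/((q_i+1)(q_j+1))$ under multiple tie-breaking.

The theorem also extends to markets with priorities the equivalence results of \cite{as98}, \cite{ps11}, \cite{bade20}, and \cite{basteck25}.

\begin{corollary}\label{cor:equiv}
Fix regular policies, a single zone, and a finite set of agents. Take any rule that satisfies compliance, demand invariance, and tie efficiency, and assign the agents to its roles uniformly at random. The result is DA with single tie-breaking.
\end{corollary}

Indeed, the three axioms survive both renaming, by (P1), and mixing, and the resulting rule treats equals equally.

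\section{Applications}\label{sec:applications}

\subsection{Mathematical Preliminaries}\label{sec:math}

A nonempty family of subsets of a finite set is the family of \emph{bases} of a \emph{matroid} if, for any members $W,W'$ and any $z\in W\setminus W'$, there is $z'\in W'\setminus W$ such that $W-z+z'$ is a member. The complements of the bases are the bases of the \emph{dual} matroid. A \emph{loop} is an element that lies in no base. We use rank, span, circuits, and direct sums as in \cite{oxley}. In particular, if an independent set $I$ spans $y\notin I$, then $I+y$ contains a unique circuit.

A set function $u$ with values in $\mathbb{R}\cup\{-\infty\}$ and $u(\os)=0$ is \emph{M$^\natural$-concave} if, for all $W,W'$ and $z\in W\setminus W'$, the sum $u(W)+u(W')$ is at most $u(W-z)+u(W'+z)$, or at most $u(W-z+z')+u(W'+z-z')$ for some $z'\in W'\setminus W$. This is the gross-substitutes condition. We use three known facts about finite ground sets.
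\begin{enumerate}
\item[(M1)] Matroid rank functions are M$^\natural$-concave, as is the function that is $0$ on independent sets and $-\infty$ elsewhere. The property is preserved by positive scaling, by adding an additive function, and by setting the value to $-\infty$ on all sets above a given size \citep{murota03,murota16}.
\item[(M2)] If $u$ is M$^\natural$-concave, $u(W)$ is finite, and no exchange of one element raises it, then $W$ maximizes $u$ among sets of its size \citep[Chapter 6]{murota03}.
\item[(M3)] If an M$^\natural$-concave function has a unique maximizer among the subsets of each set, then choosing that maximizer is path independent and size monotonic \citep{my15}.
\end{enumerate}

\subsection{Gross-Substitutes Objectives}

\begin{proposition}\label{prop:gs}
Let $u_i$ be an M$^\natural$-concave function on the finite subsets of $\X_i$ that depends only on the number of contracts with each term. Let $\Phi_i(Y)$ consist of the largest sets among the maximizers of $u_i$ over subsets of $Y$. Then $\Phi_i$ satisfies \textup{(P1)--(P3)}.
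\end{proposition}

Hence, with unrestricted lists, Theorem \ref{thm:main} applies to every market with anonymous gross-substitutes objectives. By (M1), this includes maximizing the sum of coarse priority scores under a matroid constraint, such as a capacity with type-specific quotas.

\subsection{Enrollment Guarantees with Overlapping Reserves}\label{sec:chile}

We next consider the policy that \cite{diy22} derive from the Chilean School Inclusion Law, without assuming that ties have been broken. School $i$ has $q_i$ seats, some of which are reserved for certain traits. A term states the traits that the applicant claims, whether she is a returning student, and her priority class, which is a positive integer. Terms with the same claimed traits form a program. A student may thus rank admission with a claim and admission without it separately. Let $r_i(W)$ be the largest number of reserved seats that the contracts in $W$ can fill, each filling at most one seat for a trait that it claims. This is the rank function of a transversal matroid.

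\begin{definition}
The \emph{reserve policy} allows $W\subseteq Y$ if $|W|=\min\{q_i,|Y|\}$ and no exchange of an admitted contract for a rejected one lexicographically raises the vector
\[\bigl(\text{number of returning contracts in }W,\;\; r_i(W),\;\; \text{sum of the classes in }W\bigr).\]
\end{definition}

When at most $q_i$ applicants are returning, these conditions are the four axioms of \cite{diy22}, read with weak priorities: non-wastefulness, guaranteed enrollment, maximal utilization of reservations, and no justified envy under reserves.

\begin{proposition}\label{prop:reserve}
The reserve policy is regular.
\end{proposition}

Theorem \ref{thm:main} therefore characterizes DA under this policy with one lottery per school, and also with one national lottery. Here we use the richer domain in which students can rank claims and classes can depend on the claim. Appendix \ref{app:limits} shows that the axioms do not determine the lottery if each student can apply to a school in only one way.

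\section{Conclusion}

When a policy leaves ties, the lottery is part of the matching rule and needs a justification of its own. We have shown that one set of axioms justifies the algorithm and the lottery together. The designs used in practice share three axioms. They differ only in where they require tie efficiency and where they require separability.

The result also tells a designer what an alternative would cost. Consider any stable rule that treats equals equally and avoids tie cycles, but differs from DA with single tie-breaking. It must let the probability of some matching depend on the order of rejected applications or on applications that were never reached. We do not know whether it is enough in Corollary \ref{cor:school}(a) to exclude tie cycles of length two.

\begin{thebibliography}{99}

\bibitem[Abdulkadiro\u{g}lu et~al.(2017)]{aanp17}
Abdulkadiro\u{g}lu, A., J.~D. Angrist, Y.~Narita, and P.~A. Pathak (2017). Research design meets market design: Using centralized assignment for impact evaluation. \emph{Econometrica} 85.

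\bibitem[Abdulkadiro\u{g}lu et~al.(2009)]{apr09}
Abdulkadiro\u{g}lu, A., P.~A. Pathak, and A.~E. Roth (2009). Strategy-proofness versus efficiency in matching with indifferences: Redesigning the NYC high school match. \emph{American Economic Review} 99.

\bibitem[Abdulkadiro\u{g}lu and S\"onmez(1998)]{as98}
Abdulkadiro\u{g}lu, A. and T.~S\"onmez (1998). Random serial dictatorship and the core from random endowments in house allocation problems. \emph{Econometrica} 66.

\bibitem[Aizerman and Malishevski(1981)]{am81}
Aizerman, M. and A.~Malishevski (1981). General theory of best variants choice: Some aspects. \emph{IEEE Transactions on Automatic Control} 26.

\bibitem[Alcalde and Barber\`a(1994)]{ab94}
Alcalde, J. and S.~Barber\`a (1994). Top dominance and the possibility of strategy-proof stable solutions to matching problems. \emph{Economic Theory} 4.

\bibitem[Arnosti(2023)]{arnosti23}
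Arnosti, N. (2023). Lottery design for school choice. \emph{Management Science} 69.

\bibitem[Ashlagi and Nikzad(2020)]{an20}
Ashlagi, I. and A.~Nikzad (2020). What matters in school choice tie-breaking? How competition guides design. \emph{Journal of Economic Theory} 190, 105120.

\bibitem[Ashlagi and Shi(2016)]{as16}
Ashlagi, I. and P.~Shi (2016). Optimal allocation without money: An engineering approach. \emph{Management Science} 62.

\bibitem[Bade(2020)]{bade20}
Bade, S. (2020). Random serial dictatorship: The one and only. \emph{Mathematics of Operations Research} 45.

\bibitem[Bando et~al.(2025)]{bik25}
Bando, K., K.~Imamura, and Y.~Kawase (2025). Properties of path-independent choice correspondences and their applications to efficient and stable matchings. arXiv:2502.09265.

\bibitem[Basteck(2025)]{basteck25}
Basteck, C. (2025). An axiomatization of the random priority rule. arXiv:2506.17997.

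\bibitem[Correa et~al.(2022)]{correa22}
Correa, J., N.~Epstein, R.~Epstein, J.~Escobar, I.~Rios, et~al. (2022). School choice in Chile. \emph{Operations Research} 70, 1066--1087.

\bibitem[De~Haan et~al.(2023)]{dehaan23}
De~Haan, M., P.~A. Gautier, H.~Oosterbeek, and B.~van~der Klaauw (2023). The performance of school assignment mechanisms in practice. \emph{Journal of Political Economy} 131.

\bibitem[Do\u{g}an et~al.(2022)]{diy22}
Do\u{g}an, B., K.~Imamura, and M.~B. Yenmez (2022). Market design with deferred acceptance: A recipe for policymaking. arXiv:2209.06777.

\bibitem[Echenique et~al.(2026)]{emy26}
Echenique, F., T.~Mekonnen, and M.~B. Yenmez (2026). Distributional preferences for market design. arXiv:2602.08035.

\bibitem[Ehlers and Klaus(2014)]{ek14}
Ehlers, L. and B.~Klaus (2014). Strategy-proofness makes the difference: Deferred-acceptance with responsive priorities. \emph{Mathematics of Operations Research} 39, 949--966.

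\bibitem[Ehlers and Klaus(2016)]{ek16}
Ehlers, L. and B.~Klaus (2016). Object allocation via deferred-acceptance: Strategy-proofness and comparative statics. \emph{Games and Economic Behavior} 97.

\bibitem[Ehlers and Westkamp(2018)]{ew18}
Ehlers, L. and A.~Westkamp (2018). Strategy-proof tie-breaking in matching with priorities. \emph{Theoretical Economics} 13, 1009--1041.

\bibitem[Erdil(2014)]{erdil14}
Erdil, A. (2014). Strategy-proof stochastic assignment. \emph{Journal of Economic Theory} 151.

\bibitem[Erdil and Ergin(2008)]{ee08}
Erdil, A. and H.~Ergin (2008). What's the matter with tie-breaking? Improving efficiency in school choice. \emph{American Economic Review} 98.

\bibitem[Gale and Shapley(1962)]{gale62}
Gale, D. and L.~S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69.

\bibitem[Gibbard(1977)]{gibbard77}
Gibbard, A. (1977). Manipulation of schemes that mix voting with chance. \emph{Econometrica} 45.

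\bibitem[Hatfield and Milgrom(2005)]{hm05}
Hatfield, J.~W. and P.~R. Milgrom (2005). Matching with contracts. \emph{American Economic Review} 95.

\bibitem[Kojima and Manea(2010)]{km10}
Kojima, F. and M.~Manea (2010). Axioms for deferred acceptance. \emph{Econometrica} 78.

\bibitem[Murota(2003)]{murota03}
Murota, K. (2003). \emph{Discrete Convex Analysis}. SIAM.

\bibitem[Murota(2016)]{murota16}
Murota, K. (2016). Discrete convex analysis: A tool for economics and game theory. \emph{Journal of Mechanism and Institution Design} 1.

\bibitem[Murota and Yokoi(2015)]{my15}
Murota, K. and Y.~Yokoi (2015). On the lattice structure of stable allocations in a two-sided discrete-concave market. \emph{Mathematics of Operations Research} 40.

\bibitem[Oxley(2011)]{oxley}
Oxley, J. (2011). \emph{Matroid Theory}, second edition. Oxford University Press.

\bibitem[Pathak and Sethuraman(2011)]{ps11}
Pathak, P.~A. and J.~Sethuraman (2011). Lotteries in student assignment: An equivalence result. \emph{Theoretical Economics} 6.

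\end{thebibliography}

\appendix

\section{Two Lemmas on Regular Policies}

For finite $Y\subseteq\X$, let $\Phi(Y)$ be the family of sets $W\subseteq Y$ with $W_i\in\Phi_i(Y_i)$ for all $i$. For an order $\succ$ on $\X$, its lexicographically best member is $C^\succ(Y)=\bigcup_iC_i^\succ(Y_i)$. Thus $\Phi$ inherits (P1)--(P3). The next two lemmas are versions of results in \cite{bik25}. We prove them because our hypotheses differ.

\begin{lemma}\label{lem:matroid}
\leavevmode
\begin{enumerate}
\item[(a)] If $W\in\Phi(Y)$ and $W\subseteq Y'\subseteq Y$, then $W\in\Phi(Y')$.
\item[(b)] $\Phi(Y)$ is the family of bases of a matroid $M(Y)$. This matroid is a direct sum over institutions, and every term-preserving permutation of $Y$ is an automorphism of it.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W\in\Phi(Y)$ and $\succ$ ranks $W$ above $Y\setminus W$, then $C^\succ(Y)=W$ by (P2). Part (a) follows by consistency.

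For (b), take $W,W'\in\Phi(Y)$ and $z\in W\setminus W'$. Let $\succ$ rank $z$ first, then $W\cap W'$, then $W'\setminus W$, and then everything else. Put $V=C^\succ(Y)$. By (a), $W'\in\Phi(Y-z)$, so $C^\succ(Y-z)=W'$. Substitutability gives $V\subseteq W'+z$, size monotonicity gives $|V|\ge|W'|$, and (P2) gives $V\ne W'+z$. Since $V$ is lexicographically at least as good as $W$, it contains $z$ and $W\cap W'$. Hence $V=W'+z-z'$ for some $z'\in W'\setminus W$. This is the base axiom for the complements of the members of $\Phi(Y)$, so $\Phi(Y)$ is the family of bases of the dual matroid. The last sentence follows from the definition of $\Phi$ and from (P1).
\end{proof}

A term $t$ is \emph{saturated} at $Y$ if, for a contract $z\notin Y$ with term $t$, some member of $\Phi(Y+z)$ omits $z$. By (P1), the choice of $z$ does not matter. Let $K(Y)$ be the set of terms saturated at $Y$.

\begin{lemma}\label{lem:sat}
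Let $Y\subseteq Y'$ be finite.
\begin{enumerate}
\item[(a)] $K(Y)\subseteq K(Y')$.
\item[(b)] If every contract in $Y'\setminus Y$ has its term in $K(Y)$, then $K(Y')=K(Y)$ and $\Phi(Y)=\{W\in\Phi(Y'):W\subseteq Y\}$.
\item[(c)] Every member of $\Phi(Y)$ contains all contracts of $Y$ with terms outside $K(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\succ$ ranks $z\notin Y$ below all of $Y$. Then the term of $z$ is saturated at $Y$ exactly when $z\notin C^\succ(Y+z)$. Indeed, if some base of $M(Y+z)$ omits $z$, then any base containing $z$ is lexicographically improved by exchanging $z$ for another contract. Part (a) now follows from substitutability, taking $z\notin Y'$ and ranking it below $Y'$.

For (b), let $\succ$ rank $Y$ above all other contracts. Each $y\in Y'\setminus Y$ is rejected from $Y+y$, and so from every superset of $Y+y$. By consistency, $C^\succ(Y')=C^\succ(Y)$. Every member of $\Phi(Y)$ equals $C^\succ(Y)$ for some such order, so $\Phi(Y)\subseteq\Phi(Y')$. With Lemma \ref{lem:matroid}(a), this proves the claim about $\Phi$. Now take $z\notin Y'$ with term $t\in K(Y')$, and let $\succ$ also rank $z$ below $Y'$. Then $C^\succ(Y'+z)\subseteq Y$. By consistency $C^\succ(Y+z)$ omits $z$, so $t\in K(Y)$.

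For (c), if a member of $\Phi(Y)$ omits $z\in Y$, then the term of $z$ lies in $K(Y-z)\subseteq K(Y)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection*{If part}
Drawing the lotteries on a larger finite set of agents does not change the distribution of the outcome. So when we compare two problems, we draw them on a common set. Fix a draw $\pi=(\pi_Z)_{Z\in\Z}$. Let $\succ$ be an order on contracts that, within each zone $Z$, ranks the contracts of different agents by $\pi_Z$. Write $C=C^\succ$, and let $\DA_\pi(R)$ be the outcome of the algorithm. It does not depend on how $\succ$ ranks two contracts of the same agent. Unless stated otherwise, we rank these by a fixed order on $T$.

Call an individually rational matching $X$ \emph{$C$-stable} at $R$ if $C(D(X,R))=X$. The next lemma is standard \citep{hm05}, and the one after it adapts the improvement cycles of \cite{ee08}.

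\begin{lemma}\label{lem:opt}
$\DA_\pi(R)$ is $C$-stable. If $X$ is $C$-stable at $R$, then every agent weakly prefers $\DA_\pi(R)$ to $X$, and the two matchings assign the same agents.
\end{lemma}

\begin{proof}
By path independence, the set held after each step is the choice of $C$ from all proposals made so far. At the end, these proposals form the demand of the outcome. This proves the first claim.

Up to and including the first step at which a contract of $X$ is rejected, all proposals lie in $D(X,R)$. By substitutability, no contract of $X$ is rejected from such a set. So none is ever rejected, and every agent weakly prefers $\DA_\pi(R)$ to $X$. In particular, agents assigned in $X$ are assigned in $\DA_\pi(R)$. Size monotonicity gives $|\DA_\pi(R)|\le|X|$, so no other agent is assigned.
\end{proof}

For a matching $X\subseteq D$, let $\Gamma(X,D)$ be the directed graph on the agents assigned in $X$ with an arc $a\to b$ whenever $C(D\setminus X_a)\setminus X$ contains a contract of $b$. An arc $a\to a$ counts as a cycle.

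\begin{lemma}\label{lem:cycle}
Let $X$ be individually rational at $R$ and let $D=D(X,R)$. Then $X=\DA_\pi(R)$ if, and only if, $C(D)=X$ and $\Gamma(X,D)$ has no cycle.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:opt} we may assume $C(D)=X$. Suppose that $a_1,\dots,a_h$ is a cycle, with indices taken modulo $h$. Let $z_l$ be the contract of $a_l$ in $X$, and let $y_l\in C(D-z_l)\setminus X$ be a contract of $a_{l+1}$. Put
\[D'=D\setminus\{z_1,\dots,z_h\},\qquad X'=(X\setminus\{z_1,\dots,z_h\})\cup\{y_1,\dots,y_h\}.\]
Substitutability gives $X'\subseteq C(D')$, and size monotonicity gives equality. The matching $X'$ Pareto dominates $X$, and $X'\subseteq D(X',R)\subseteq D'$. By consistency $X'$ is $C$-stable, so $X\ne\DA_\pi(R)$.

Conversely, suppose that $X'=\DA_\pi(R)$ differs from $X$, and put $D'=D(X',R)$. By Lemma \ref{lem:opt}, the agents whose assignments differ are assigned in both matchings and prefer $X'$. Let $a$ be one of them. Then $D'\subseteq D\setminus X_a$, so $|C(D\setminus X_a)|\ge|X'|=|X|$. Hence $C(D\setminus X_a)$ contains a contract $y\notin X$, say of agent $b$. If $X'_b=X_b$, then $y\in D'$, and substitutability gives $y\in X'_b=X_b$, a contradiction. So every agent whose assignment differs has an arc to such an agent, and there is a cycle.
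\end{proof}

We now verify the axioms. \emph{Compliance} follows from Lemma \ref{lem:opt}. \emph{Equal treatment of equals} follows from (P1), because exchanging two agents in every $\pi_Z$ preserves the distribution of $\pi$. \emph{Demand invariance} holds because the criterion in Lemma \ref{lem:cycle} refers only to $X$, $D$, and $\pi$.

For \emph{separability}, take $X,R,R',a,b,Z$ as in its definition. Obtain $\pi'$ from $\pi$ by exchanging $a$ and $b$ in $\pi_Z$ only. Exchanging their names on the contracts of zone $Z$ fixes $X$ and maps $D(X,R)$ to $D(X,R')$. By (P1), it carries the choice rule for $\pi$ to that for $\pi'$. Neither agent is a vertex of $\Gamma$. By Lemma \ref{lem:cycle}, $X=\DA_\pi(R)$ exactly when $X=\DA_{\pi'}(R')$. Finally, $\pi'$ has the same distribution as $\pi$.

For \emph{tie efficiency}, let $\succ$ rank each agent's listed contracts according to her list. Let $X=\DA_\pi(R)$ and $D=D(X,R)$. Suppose that a matching $X'\in\Phi(D)$ Pareto dominates $X$ and agrees with it outside $Z$. Both are bases of $M(D)$, so they have the same size and therefore assign the same agents. Among the agents whose assignments differ, take the first in $\pi_Z$. Her contract in $X'$ is the highest contract in which $X$ and $X'$ differ. This contradicts $X=C(D)$.

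For \emph{strategy-proofness}, suppose that under the draw $\pi$ some list gives $a$ a term $t$ that she prefers to her assignment in $\DA_\pi(R)$. Let $R^1$ be $R$ with her list replaced by $t$ alone, and let $R^2$ be $R$ with her list cut off just after $t$. By consistency, the outcome of her deviation is $C$-stable at $R^1$. If she were unassigned in $\DA_\pi(R^2)$, then this matching would also be $C$-stable at $R^1$, contrary to Lemma \ref{lem:opt}. So $\DA_\pi(R^2)$ gives her $t$ or a better term. It is then $C$-stable at $R$, which again contradicts Lemma \ref{lem:opt}.

\subsection*{Only if part}
Let $\varphi$ and $\psi$ be two rules that satisfy the axioms. We show that they are equal.

A problem $R$ \emph{generates} the \emph{record} $(X,D)$ if $X$ is individually rational at $R$ and $D=D(X,R)$. In a record, let $x_a\in T\cup\{\os\}$ be the term assigned to $a$, and let $U_a$ be the set of terms of the contracts in $D_a\setminus X$. Then $R$ generates the record exactly when each assigned agent's list begins with $U_a$, in any order, followed by $x_a$, and each unassigned agent's list is an ordering of $U_a$.

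By demand invariance, the number
\[g(X,D)=\varphi(X\mid R)-\psi(X\mid R)\]
is the same for all $R$ that generate $(X,D)$. Since probabilities sum to one, every problem $R$ satisfies
\begin{equation}\label{eq:sum}
\sum_{(X,D)\text{ generated by }R}g(X,D)=0.
\end{equation}
Call a record \emph{disputed} if $g(X,D)\ne0$. A disputed record has positive probability under one of the rules. Hence compliance and tie efficiency give:
\begin{enumerate}
\item[(D1)] $X\in\Phi(D)$.
\item[(D2)] No other matching in $\Phi(D)$ assigns the same agents as $X$ and agrees with $X$ outside a single zone.
\end{enumerate}

Suppose that a disputed record exists. We construct a problem that generates at least one disputed record, and at which all disputed records have the same value of $g$. This will contradict \eqref{eq:sum}.

\medskip
\noindent\textbf{Step 1: Agents who apply in several zones.}
An agent is \emph{mixed} in a record if she demands contracts in two or more zones. Let $m(D)$ be the total number of contracts demanded by mixed agents, and let $m^*$ be its minimum over disputed records.

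\begin{lemma}\label{lem:mixed}
In a disputed record with $m(D)=m^*$, every mixed agent is assigned.
\end{lemma}

\begin{proof}
Otherwise, move the contracts that an unassigned mixed agent demands in one of her zones to an inactive agent. By separability, the new record has the same value of $g$. It has a smaller value of $m$, a contradiction.
\end{proof}

This is the only place where we use separability or activate a new agent. With a single zone nobody is mixed, so the argument below also proves the last sentence of the theorem.

\medskip
\noindent\textbf{Step 2: Reduction to one matroid.}
Among the disputed records with $m(D)=m^*$, choose $(X^0,D^0)$ to minimize $|K(D)|$ and, subject to that, the number of contracts in $D$ with terms outside $K(D)$. Put $K=K(D^0)$. Let $N$ be the set of contracts in $D^0$ with terms outside $K$, and let $B$ be the set of agents with a contract in $D^0$. The set $B$ is nonempty, by \eqref{eq:sum} for the problem with no active agent. Define
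\[Y=N\cup(B\times K),\qquad M=M(Y).\]
Let $\mathcal{S}$ be the set of disputed records with $D\subseteq Y$ and $m(D)=m^*$. It is finite and contains $(X^0,D^0)$.

\begin{lemma}\label{lem:one}
If $(X,D)\in\mathcal{S}$, then $\Phi(D)$ consists of the bases of $M$ contained in $D$. In particular, $X$ is a base of $M$. Moreover, $N\subseteq X$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:sat}(b), applied to $D^0\subseteq Y$, gives $K(Y)=K$. So $K(D)\subseteq K$, and the first minimization gives $K(D)=K$. The contracts of $D$ with terms outside $K(D)$ are therefore those in $D\cap N$, and the second minimization gives $N\subseteq D$. Hence all terms in $Y\setminus D$ lie in $K(D)$. The claims follow from Lemma \ref{lem:sat}(b), (D1), and Lemma \ref{lem:sat}(c).
\end{proof}

By symmetry, for each $t\in K$ either all contracts in $B\times\{t\}$ are loops of $M$ or none is. Let $E\subseteq K$ be the set of terms for which none is, and let $E_Z$ be its part in zone $Z$.\footnote{In school choice, $E$ consists of marginal priority classes. The division into $N$, the loops, and $B\times E$ parallels the division into always, never, and conditionally seated applicants in \cite{aanp17}.}

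\begin{lemma}\label{lem:list}
Every ordering of a subset of $E$ is a list.
\end{lemma}

\begin{proof}
Otherwise, by (P4), some $s\in E$ outranks some other $t\in E$. Take a base $W$ of $M$ that contains a contract with term $t$, and a contract $z\notin Y$ with term $s$. Since $s\in K(Y)$, Lemma \ref{lem:sat}(b) gives $W\in\Phi(Y+z)$. But $W$ omits $z$, so $s$ does not outrank $t$.
\end{proof}

\medskip
\noindent\textbf{Step 3: Fixing the agents who are not at the margin.}
Choose $(X^1,D^1)\in\mathcal{S}$ to minimize the number of loops in $D$ and, subject to that, to maximize the number of unassigned agents who demand a loop. For each zone $Z$, let $B_Z$ be the set of agents whose demand in $D^1$ is nonempty and has all its terms in $E_Z$. Call the agents in $\bigcup_ZB_Z$ \emph{free} and all others \emph{fixed}. In $(X^1,D^1)$, a fixed agent demands nothing, is mixed, holds a contract of $N$, or demands a loop.

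Give each fixed agent $a$ the following list. It starts with the terms in $U^1_a$, and the last of these is the term of a loop if she demands one. It continues with $x^1_a$ if she is assigned, and then it ends.

Let $\mathcal{T}$ be the set of disputed records in which every fixed agent has the same assignment and demand as in $(X^1,D^1)$, and every $a\in B_Z$ demands only terms in $E_Z$. Then $(X^1,D^1)\in\mathcal{T}\subseteq\mathcal{S}$.

\begin{lemma}\label{lem:pin}
Suppose that at $R$ the fixed agents submit the lists above, and each $a\in B_Z$ lists only terms in $E_Z$. Then every disputed record generated by $R$ belongs to $\mathcal{T}$.
\end{lemma}

\begin{proof}
Let $(X,D)$ be such a record. We have $D\subseteq Y$, and $D_a\subseteq D^1_a$ for every fixed agent $a$. Free agents are not mixed. So $m(D)\le m(D^1)=m^*$, equality holds, and $(X,D)\in\mathcal{S}$.

The equality shows that an agent who is mixed in $D^1$ demands her whole list in $D$. By Lemma \ref{lem:mixed} she is assigned in both records, so in both she receives the last term on her list. An agent who holds a contract of $N$ in $X^1$ holds it in $X$, by Lemma \ref{lem:one}.

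Every loop in $D$ lies in $D^1$. By minimality, $D$ and $D^1$ contain the same loops. So an agent who demands a loop in $D^1$ demands all of $U^1_a$ in $D$. She does not receive its last term, because a base contains no loop. Hence she receives $x^1_a$ or is unassigned. Those who are unassigned in $X^1$ thus stay unassigned, and by maximality no other such agent becomes unassigned.

Every fixed agent therefore keeps her assignment, and with it her demand.
\end{proof}

\medskip
\noindent\textbf{Step 4: Ladders.}
Let $X^*$ be the set of contracts assigned to fixed agents in $X^1$, and let $r$ be the rank function of $M$. Consider a record in $\mathcal{T}$ and a set $S\subseteq E_Z$. Since $X$ is independent, the number of agents in $B_Z$ assigned a term in $S$ is at most
\[\rho(S)=r\bigl(X^*\cup(B_Z\times S)\bigr)-|X^*|.\]
Call $S$ \emph{tight} for the record if equality holds.

Given a chain $\os=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_k=E_Z$, we call $S_l\setminus S_{l-1}$ its $l$-th \emph{block}. The \emph{level} $\ell_a$ of an agent $a\in B_Z$ is the index of the block that contains $x_a$, or $k+1$ if she is unassigned. The chain is a \emph{ladder} for the record if every $S_l$ is tight and
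\[U_a\subseteq S_{\ell_a-1}\quad\text{for every }a\in B_Z.\]

\begin{lemma}\label{lem:ladder}
Every record $(X,D)\in\mathcal{T}$ has a ladder in every zone $Z$.
\end{lemma}

\begin{proof}
Form a directed graph on the assigned agents in $B_Z$. Draw an arc $a\to b$, possibly with $b=a$, if for some $y\in D_a\setminus X$ the circuit in $X+y$ contains the contract of $b$ in $X$. This circuit lies within one institution. So apart from $y$, it consists of contracts in $X^*$ and contracts assigned to agents in $B_Z$.

Suppose that the graph has a cycle, and take a shortest one. For each agent on it, take a contract $y$ that gives her arc to the next agent. Since the cycle is shortest, the circuit of $y$ contains the assigned contract of the next agent and of no other agent on the cycle. Replace the assigned contracts of these agents by the chosen contracts $y$. The new matching has size $|X|$ and spans every removed contract, so it is a base of $M$. It lies in $\Phi(D)$ by Lemma \ref{lem:one}, contradicting (D2).

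We can therefore number the vertices $a_1,\dots,a_h$ so that every arc points to a smaller index. For $0\le j\le h$, let $I_j$ consist of $X^*$ and the contracts assigned to $a_1,\dots,a_j$, and put
\[F_j=\{t\in E_Z: I_j\text{ spans }B_Z\times\{t\}\}.\]
These sets increase with $j$. Also $F_h=E_Z$, because $I_h$ contains all contracts of the base $X$ in zone $Z$.

We claim the following. Let $y\in(B_Z\times E_Z)\setminus I_j$ be spanned by $I_j$, and let $Q$ be the circuit in $I_j+y$. Then every $z\in Q\setminus X^*$, including $y$, has its term in $F_j$. To see this, let $z'\in Y$ have the same term as $z$. If $z'\in I_j+y$, then $I_j$ spans it. Otherwise, since transposing $z$ and $z'$ is an automorphism of $M$, the set $Q-z+z'$ is a circuit. Then $z'$ is spanned by $I_j+y$, and hence by $I_j$. This proves the claim.

By the claim, $B_Z\times F_j$ is spanned by $X^*\cup(I_j\cap(B_Z\times F_j))$. So $F_j$ is tight. By the numbering, $I_{j-1}$ spans every contract in $D_{a_j}\setminus X$, so the claim also gives $U_{a_j}\subseteq F_{j-1}$. Finally, $x_{a_j}\notin F_{j-1}$ because $X$ is independent. Hence the distinct sets among $\os,F_0,\dots,F_h$ form a ladder.
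\end{proof}

\medskip
\noindent\textbf{Step 5: The final problem.}
Take a record in $\mathcal{T}$ that maximizes $\sum_{a\text{ free}}|U_a|$, and fix a ladder for it in each zone. Let $\mathcal{T}^*$ be the set of records in $\mathcal{T}$ that attain this maximum and for which these same chains are ladders. Below, $S_l$ always refers to the chain in the zone of the agent concerned.

In each zone, fix an ordering of $E_Z$ that lists the blocks one after another, and call it the \emph{standard list}. A free agent is \emph{standard} in a record if $U_a=S_{\ell_a-1}$ and she is either unassigned or assigned the first term of her block. Choose $(X,D)\in\mathcal{T}^*$ to minimize
\[w=\sum_{a\text{ free and not standard}}(1+|U_a|).\]

Define a problem $R$ as follows. Fixed agents submit their lists from Step 3. An agent $a\in B_Z$ first lists $U_a$ in the standard order. If she is unassigned in $X$, her list ends there. Otherwise it continues with $x_a$ and then with the remaining terms of $E_Z$ in the standard order. These are lists by Lemma \ref{lem:list}. The problem $R$ generates $(X,D)$, and every standard agent submits the standard list of her zone.

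Let $(X',D')$ be any disputed record generated by $R$. We mark its assignments, sets, and levels with primes. By Lemma \ref{lem:pin}, it belongs to $\mathcal{T}$.

\begin{lemma}\label{lem:count}
$(X',D')\in\mathcal{T}^*$.
\end{lemma}

\begin{proof}
We first show that every free agent $a$ satisfies
\begin{equation}\label{eq:gap}
S_{\ell'_a-1}\setminus U'_a\subseteq S_{\ell_a-1}\setminus U_a.
\end{equation}
This is clear if $x'_a=x_a$. If she is better off in $X'$, then $x'_a\in U_a$ and $\ell'_a<\ell_a$. Since she lists $U_a$ in the standard order, $U_a\cap S_{\ell'_a-1}\subseteq U'_a$, which gives \eqref{eq:gap}. If she is worse off in $X'$, then she lists all of $E_Z$ and prefers every term of $S_{\ell'_a-1}$ to $x'_a$. In that case the left side of \eqref{eq:gap} is empty.

Since $U_a\subseteq S_{\ell_a-1}$, it follows that
\begin{equation}\label{eq:agent}
|S_{\ell'_a-1}|-|U'_a|\;\le\;|S_{\ell'_a-1}\setminus U'_a|\;\le\;|S_{\ell_a-1}|-|U_a|.
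\end{equation}
The first inequality is an equality only if $U'_a\subseteq S_{\ell'_a-1}$.

Next, at least $|B_Z|-\rho(S_l)$ agents of $B_Z$ have a level above $l$ in $X'$, and exactly that many do in $X$. Therefore
\begin{equation}\label{eq:zone}
\sum_{a\in B_Z}|S_{\ell'_a-1}|=\sum_{l=1}^k|S_l\setminus S_{l-1}|\cdot\bigl|\{a\in B_Z:\ell'_a>l\}\bigr|\;\ge\;\sum_{a\in B_Z}|S_{\ell_a-1}|,
\end{equation}
with equality only if every $S_l$ is tight for $(X',D')$.

Summing \eqref{eq:agent} over free agents and \eqref{eq:zone} over zones gives $\sum|U'_a|\ge\sum|U_a|$. The right side is the maximum over $\mathcal{T}$. So equality holds throughout \eqref{eq:agent} and \eqref{eq:zone}, and the chains are ladders for $(X',D')$.
\end{proof}

\begin{lemma}\label{lem:perm}
$X'$ is obtained from $X$ by permuting, within each zone, the assignments of the standard agents.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:count}, $U'_a\subseteq S_{\ell'_a-1}$ for every free agent. So an agent assigned in $X'$ receives the first term that she lists from its block. We compare each free agent's contribution to $w$ in the two records.

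An agent who is standard in $(X,D)$ submits the standard list, so she is standard in $(X',D')$. Her contribution remains zero. Now let $a$ be nonstandard in $(X,D)$. If her assignment is unchanged, so is her contribution. If she is better off in $X'$, then $|U'_a|<|U_a|$, and her contribution falls. If she is worse off, then $S_{\ell'_a-1}\subseteq U'_a$, as shown above, and so $U'_a=S_{\ell'_a-1}$. She is then either unassigned, or she receives a term from the final part of her list and ranks the rest of its block after it. That part is in the standard order. So she has become standard, and again her contribution falls.

Since $(X,D)$ minimizes $w$ on $\mathcal{T}^*$, every nonstandard agent keeps her assignment. The fixed agents keep theirs too. By tightness, each level of each zone has as many agents in $X'$ as in $X$. The assignment of a standard agent is determined by her level, and the lemma follows.
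\end{proof}

The standard agents of a zone have the same list at $R$. Equal treatment of equals, applied to both rules, therefore gives $g(X',D')=g(X,D)$. So the left side of \eqref{eq:sum} is a positive multiple of $g(X,D)\ne0$, a contradiction. Hence no record is disputed and $\varphi=\psi$. Together with the if part, this proves the theorem. \qed

\section{Proofs of Propositions \ref{prop:gs} and \ref{prop:reserve}}

\begin{proof}[Proof of Proposition \ref{prop:gs}]
Conditions (P1) and (P2) are immediate. It suffices to check (P3) on the subsets of an arbitrary finite set of contracts $y_1\succ\dots\succ y_n$. For $\varepsilon>0$, put
\[v(W)=u_i(W)+\varepsilon\sum_{y_j\in W}(1+2^{-j}).\]
The added sum compares sets first by size and then lexicographically. So for small $\varepsilon$, the unique maximizer of $v$ over the subsets of any $Y\subseteq\{y_1,\dots,y_n\}$ is $C_i^\succ(Y)$. Now (P3) follows from (M1) and (M3).
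\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reserve}]
Let $e(W)$ be the number of returning contracts in $W$ and $c(W)$ the sum of the classes. Put
\[u_i(W)=L^3|W|+L^2e(W)+L\,r_i(W)+c(W)\]
if $|W|\le q_i$, and $u_i(W)=-\infty$ otherwise. For large $L$, this function orders the sets of size at most $q_i$ lexicographically by $(|W|,e(W),r_i(W),c(W))$. It is M$^\natural$-concave by (M1). By (M2), its maximizers over the subsets of $Y$ are exactly the sets that the reserve policy allows. They all have the same size, so Proposition \ref{prop:gs} gives (P1)--(P3).

Exchanging two contracts of the same program leaves $r_i$ unchanged. So within a program, a returning term outranks a non-returning one, and among terms of the same status a higher class outranks a lower one. This is (P4).
\end{proof}

\section{Strengthening Theorem \ref{thm:main}: Some Limits}\label{app:limits}

\emph{No axiom can be dropped from Corollary \ref{cor:school}(a).} Each of the following rules satisfies the other three axioms and differs from DA with single tie-breaking. Without stability, take random serial dictatorship. Without equal treatment of equals, take DA with one fixed tie-breaking order. Without demand invariance, draw uniformly from the stable matchings that no stable matching Pareto dominates. If tie cycles are allowed, take DA with multiple tie-breaking. Likewise, DA with single tie-breaking shows that separability cannot be dropped from part (b).

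\smallskip
\emph{Strategy-proofness cannot replace demand invariance.} This fails even without priorities, by the construction of \cite{erdil14}.

\smallskip
\emph{Priorities must be allowed to vary.} Take three students $a,b,c$ and two schools $i,j$ with one seat each. Fix the priorities so that $a$ and $b$ are tied above $c$ at $i$, while $b$ and $c$ are tied above $a$ at $j$. No two students are tied at both schools, so no tie cycle can occur. On this domain, both single and multiple tie-breaking satisfy the axioms of Corollary \ref{cor:school}(a). Yet if $a$ lists $i$, $c$ lists $j$, and $b$ lists both, then $b$ is unassigned with probability $1/3$ under the first rule and $1/4$ under the second.

\smallskip
\emph{Condition \textup{(P4)} cannot be dropped.} Take one school with two seats, one of which is reserved for a trait. There is one priority class and nobody is returning. Put the two terms, with and without the trait, in the same program, so that every list has length at most one. Demand invariance and tie efficiency then impose nothing, and every anonymous compliant rule satisfies the axioms. One such rule draws a lottery for the reserved seat and a fresh lottery for what remains. With two applicants of each kind, it admits both applicants with the trait with probability $1/3$. A single lottery does so with probability $1/6$.

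\end{document}
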